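\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\lits}{\operatorname{lits}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\rel}[2]{[#1{\Rightarrow}#2]}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\UPDeriv}{\mathrel{\vdash_{\textup{up}}}}
\newenvironment{restated}[2]
  {\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

\begin{document}

\title{Propagation Complete Encodings of\\ Horn and q-Horn Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A CNF formula is propagation complete if unit propagation finds all
implied literals under all partial assignments. Horn formulas need not
have this property, and an equivalent formula that has it can be
exponentially longer. It has been open whether the blow-up can be avoided
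with auxiliary variables, on which propagation must then be complete too.
This paper shows that it can: a Horn formula with $n$ variables and length
$m$ has a propagation complete encoding of length $O(nm+n^3)$, and a
q-Horn formula has one of length $O(nm+n^4)$. It is also proven that
length $m^{2-\varepsilon}$ is necessary for some Horn formulas, whatever
auxiliary variables are used. For functions whose models are closed under
intersection, including unate functions up to renaming, the four usual
levels of propagation strength turn out to be polynomially equivalent.
The question remains open for arbitrary unit refutation complete formulas.
\end{abstract}

\section{Introduction}

When a constraint is given to a SAT solver in conjunctive normal form
(CNF), the encoding determines how much unit propagation can infer about
it. A formula is \emph{unit refutation complete} (URC)~\cite{delVal} if
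unit propagation refutes every partial assignment that is inconsistent
with it. It is \emph{propagation complete} (PC)~\cite{BM} if unit
propagation also finds every implied literal. Encodings normally contain
auxiliary variables, and a solver may branch on these like on any others.
For this reason, encodings that are complete on \emph{all} their variables
have been studied in a number of
papers~\cite{BJMM,GK,AGMS,KS:bounds,KS:DNNF,KS:BDMC}. Polynomial PC
encodings are known for decision diagrams~\cite{AGMS} and, more generally,
for circuits in decomposable negation normal form (DNNF)~\cite{KS:DNNF}.

Horn formulas are the standard example of URC formulas. Ku\v{c}era and
Savick\'y~\cite{KS:bounds} proved that a PC formula equivalent to a Horn
formula may have to be exponentially long if no variables are added. For
the larger class of q-Horn formulas~\cite{BCH} they constructed polynomial
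URC encodings. Their work left open whether Horn formulas, q-Horn
formulas, or URC formulas in general have polynomial PC encodings.
The obstacle is a circularity. Implied literals of a URC formula can be
found by failed literal tests, and Bessiere et al.~\cite{BKNW} simulate
these tests by unit propagation with one copy of the formula per literal.
But the copies have variables of their own, and the implied literals on
these call for yet more copies.

In this paper we settle the question for Horn and q-Horn formulas. The
idea comes from the work of Laitinen, Junttila, and
Niemel\"a~\cite{LJN} on parity constraints. They let unit propagation
simulate equivalence reasoning by defining, for each pair of variables, a
new variable that is true exactly when the two are equal, and by adding
redundant transitivity constraints. (Such variables are also used for
equality logic~\cite{BV}.) We do the same with implications in place of
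equivalences. Setting a variable for ``$a$ implies $b$'' to true adds a
Horn clause, and setting it to false adds two unit clauses. Hence the new
variables pose no new kind of inference problem, and one layer of them is
enough.

We first present the translation and show that it yields PC encodings of
Horn formulas, also when the Horn clauses switch on literals of some other
PC formula. We then prove that a nearly quadratic increase in length
cannot be avoided, so URC encodings can be shorter than PC encodings by a
polynomial factor. Next we apply the translation to q-Horn formulas.
Finally we consider functions whose models are closed under intersection,
and show that any encoding that merely detects inconsistent input
assignments can be made propagation complete at polynomial cost. This
gives polynomial PC encodings of pseudo-Boolean inequalities, and it
characterizes the PC encoding size of monotone functions by their monotone
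circuit size. Figure~\ref{Fig:Summary} compares the main bounds with
earlier ones. All proofs are collected in the appendix.

\begin{figure}[t]
\centering
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{no auxiliary variables}
 & \multicolumn{2}{c|}{auxiliary variables}\\
 & URC & PC & URC & PC (this paper)\\
\hline\hline
Horn & $m$ & exponential~\cite{KS:bounds} & $m$
     & $O(nm+n^3)$, at least $m^{2-\varepsilon}$\\
q-Horn & exponential~\cite{KS:bounds} & exponential~\cite{KS:bounds}
     & $O(m+n^3)$~\cite{KS:bounds} & $O(nm+n^4)$\\
\hline
\end{tabular}
\caption{Worst-case lengths for formulas with $n$ variables and length $m$}
\label{Fig:Summary}
\end{figure}

\section{Preliminaries}

A \emph{literal} is a variable or its negation, and $\lits(X)$ is the set
of literals on the variables in $X$. A \emph{clause} is a non-empty
disjunction of literals on distinct variables. A \emph{formula} $\phi$ is
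a conjunction of clauses over a specified set of variables. Its
\emph{length} $\len{\phi}$ is the number of literal occurrences in it. We
treat clauses and formulas as sets. An \emph{assignment} is a set of
literals without a complementary pair. A \emph{model} of $\phi$ is an
assignment that gives a value to every variable and satisfies every
clause. By convention, every assignment contains the constant $\top$ and
none contains $\bot$.

We often write clauses as rules. A \emph{rule} $B\to h$ has a set $B$ of
literals as its \emph{body} and a literal or a constant $h$ as its
\emph{head}. It stands for the clause $\bigvee_{b\in B}\neg b\lor h$, in
which constants and repetitions are simplified away; tautologies are
dropped. A formula is \emph{Horn} if it consists of rules whose bodies
contain only positive literals and whose heads are positive literals or
$\bot$. A satisfiable Horn formula has a least model, which is found by
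applying the rules until nothing changes.

The \emph{propagation rules} of a clause $C$ are the rules
$\{\neg l'\mid l'\in C\setminus\{l\}\}\to l$ for $l\in C$.
\emph{Unit propagation} from an assignment $\tau$ applies the propagation
rules of all clauses of $\phi$ exhaustively. We write
$\phi\land\tau\UPDeriv l$ if the result contains $l$, and
$\phi\land\tau\UPDeriv\bot$ if it contains a complementary pair. An
assignment is \emph{closed} for $\phi$ if unit propagation adds nothing to
it. If $\tau$ is closed and $B\to h$ is any way of writing a clause of
$\phi$ as a rule, then $B\subseteq\tau$ implies $h\in\tau$. We use this
fact without further mention.

\subsection{Levels of propagation strength}

\begin{definition}\label{Def:PC}
A formula is \emph{URC} if every closed assignment extends to a model. It
is \emph{PC} if, in addition, for every closed assignment $\tau$ and every
literal $l$ with $\neg l\notin\tau$, some model contains $\tau\cup\{l\}$.
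\end{definition}

This is equivalent to the description in the introduction,
see~\cite{KS:bounds}. For parity constraints, the PC property is called
UP-deducibility in~\cite{LJN}.

A formula $\chi$ is an \emph{encoding} of a Boolean function $f$ if the
models of $f$ are precisely the restrictions of the models of $\chi$ to
the variables of $f$. These are the \emph{input} variables, and the other
variables of $\chi$ are \emph{auxiliary}. An encoding of a formula is an
encoding of the function it represents. Following~\cite{BKNW,KS:DNNF}, an
encoding $\chi$ is
\begin{itemize}
\item a \emph{consistency checker} if $\chi\land\tau\UPDeriv\bot$ for
  every assignment $\tau$ to input variables that does not extend to a
  model of $f$,
\item \emph{domain consistent} if it is a consistency checker and, for
  every other assignment $\tau$ to input variables,
  $\chi\land\tau\UPDeriv l$ for each input literal $l$ implied by
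  $f\land\tau$, and
\item a \emph{URC encoding} or a \emph{PC encoding} if the formula $\chi$
  is URC or PC.
\end{itemize}
A PC encoding has the three other properties, and each of the four
properties implies being a consistency checker. Some authors call domain
consistent encodings propagation complete. We reserve the term for the
stronger notion, which also concerns the auxiliary variables.

\section{Horn Formulas}

Unit propagation on a Horn formula finds all implied positive literals, but
it can miss negative ones.

\begin{example}\label{Ex:Horn}
Let $\phi=(a\land s\to b)\land(a\to c)\land(b\land c\to d)$. The
assignment $\tau=\{s,\neg d\}$ is closed. Yet $\phi\land\tau$ implies
$\neg a$, because $a$ would give $b$, $c$, and then $d$.
\end{example}

We treat a slightly more general class right away, as it will be needed
for q-Horn formulas.

\begin{definition}
A \emph{guarded formula} is a formula $\phi=\psi\land\rho$ over disjoint
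sets of variables $A$ and $X$, where $\psi$ is a PC formula over $X$, and
$\rho$ consists of rules $B\to h$ with $B\subseteq A$ and
$h\in A\cup\lits(X)\cup\{\bot\}$.
\end{definition}

Horn formulas are the guarded formulas with $X=\emptyset$. The
\emph{facts} of a guarded formula are the elements of
$F=A\cup\lits(X)$. Let $\Rules$ consist of the rules in $\rho$ and the
propagation rules of the clauses in $\psi$, and let $\len{\Rules}$ be
their total length. The \emph{dependency graph} has vertex set $F$ and an
arc from $b$ to $h$ whenever $b\in B$ for some rule $B\to h$ in $\Rules$
with $h\neq\bot$. For $a\in A$, let $\reach(a)$ be the set of facts other
than $a$ that are reachable from $a$.

\subsection{Simulating failed literal tests with unit propagation}

For each $a\in A$ and $h\in\reach(a)$ we introduce a variable $e_{a,h}$.
It will be equivalent to $\neg a\lor h$. To express that $h$ holds under
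the hypothesis $a$, we use the abbreviation
\[
\rel{a}{h}=
\begin{cases}
\top & \text{if } h=a,\\
\neg a & \text{if } h=\bot,\\
e_{a,h} & \text{if } h\in\reach(a),\\
h & \text{for all other facts } h.
\end{cases}
\]
The translation $\Imp(\phi)$ is given in Fig.~\ref{Fig:Imp}. The clauses
(I1) define the new variables, and all the other clauses are redundant.
The clauses (I2) repeat each rule under each hypothesis, and (I4) refutes
a hypothesis that leads to complementary literals. The clauses (I3)
correspond to the transitivity constraints of~\cite{LJN}. They make sure
that when the solver sets $e_{b,h}$ to true, the resulting new rule
$b\to h$ is also available under every hypothesis.

\begin{figure}[t]
\centering
\small
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{}}
(I1) & $e_{a,h}\land a\to h$,\quad $\neg a\to e_{a,h}$,\quad $h\to e_{a,h}$
     & for $h\in\reach(a)$\\[1mm]
(I2) & $\bigwedge_{b\in B}\rel{a}{b}\to\rel{a}{h}$
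     & for $(B\to h)\in\Rules$\\[1mm]
(I3) & $e_{a,b}\land e_{b,h}\to\rel{a}{h}$
     & for $b\in A\cap\reach(a)$, $h\in\reach(b)$\\[1mm]
(I4) & $\rel{a}{x}\land\rel{a}{\neg x}\to\neg a$
     & for $x\in X$
\end{tabular}
\caption{The translation $\Imp(\phi)$ consists of these rules for every
$a\in A$}
\label{Fig:Imp}
\end{figure}

\begin{example}
In Ex.~\ref{Ex:Horn} we have $\reach(a)=\{b,c,d\}$. The rules (I2) for $a$
are $s\to e_{a,b}$, the unit clause $e_{a,c}$, and
$e_{a,b}\land e_{a,c}\to e_{a,d}$. From $\{s,\neg d\}$, unit propagation
now derives $e_{a,d}$, and the clause $\neg e_{a,d}\lor\neg a\lor d$ of
(I1) gives $\neg a$.
\end{example}

It is important that (I1) defines $e_{a,h}$ in both directions. The
literal $e_{a,h}$ is implied exactly when the test of $a$ produces $h$ or
fails, and these tests are already being simulated. The literal
$\neg e_{a,h}$ is implied exactly when both $a$ and $\neg h$ are, so it
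needs no test of its own.

\begin{theorem}\label{Thm:Guarded}
If $\phi$ is a guarded formula, then $\phi\land\Imp(\phi)$ is a PC
encoding of $\phi$. With $n=|A|$ and $r=\max_{a\in A}|\reach(a)|$, the
translation $\Imp(\phi)$ has at most $nr$ auxiliary variables and length
$O\bigl(n(\len{\Rules}+|X|+r\min(r,n))\bigr)$.
\end{theorem}

The translation is clearly computable in polynomial time. For a Horn
formula we have $X=\emptyset$, $\Rules=\phi$, and $r\le n$, which gives
the following.

\begin{corollary}\label{Cor:Horn}
A Horn formula with $n$ variables and length $m$ has a PC encoding with at
most $n^2$ auxiliary variables and length $O(n(m+r^2))\subseteq O(nm+n^3)$.
\end{corollary}

\subsection{A lower bound}

The translation repeats the formula once for each variable, so its length
can be quadratic even when the term $r^2$ is negligible. We show that no
choice of auxiliary variables does essentially better in the worst case.
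This holds even if completeness is required only on the input variables.

Fix $t\ge2$ and a set $V$ of $N$ vertices. We use a variable $x_{uv}$ for
each pair of vertices, a variable $y_v$ for each vertex, and a variable
$z_S$ for each $t$-element set $S\subseteq V$. Let $K(W)$ be the
conjunction of the variables $x_{uv}$ with $u,v\in W$. The Horn formula
$\phi_{t,N}$ consists of the rules
\[
z_S\land K(S\cup\{v\})\to y_v
\qquad\text{and}\qquad
K(S)\land\bigwedge_{u\in S}y_u\to\bot
\]
for all $t$-element sets $S$ and all $v\in V\setminus S$. Its length is
$\Theta(N^{t+1})$. When the edge variables of a graph are set to true,
$\neg z_S$ is implied exactly if $S$ lies in a clique on $2t$ vertices. A
domain consistent encoding must therefore detect such cliques by unit
propagation, and the approximation method for monotone
circuits~\cite{Razborov,AB} applies.

\begin{theorem}\label{Thm:Lower}
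For fixed $t\ge2$, every domain consistent encoding of $\phi_{t,N}$ has
length $\Omega(N^{2t}/\log^{4t}N)$. Hence, for every $\varepsilon>0$ there
are Horn formulas of arbitrarily large length $m$ whose PC encodings all
have length at least $m^{2-\varepsilon}$, while the encoding of
Corollary~\ref{Cor:Horn} has length $O(m^2)$.
\end{theorem}

A Horn formula is a URC encoding of itself, so
Theorem~\ref{Thm:Lower} separates URC encodings from PC encodings by a
nearly quadratic gap.

\section{Larger Classes}

We now extend Corollary~\ref{Cor:Horn} in two directions. The first is
syntactic, and the second depends only on the function being encoded.

\subsection{q-Horn formulas}

A formula is \emph{q-Horn}~\cite{BCH,BHS} if its literals can be given
weights in $\{0,\frac12,1\}$ so that complementary literals have total
weight $1$ and each clause has total weight at most $1$. The class
contains the renamable Horn formulas and the 2-CNF formulas. It also
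contains conditional equivalences $a\to(u\leftrightarrow v)$, which are
the source of the exponential lower bound for URC formulas
in~\cite{KS:bounds}.

Let $U$ be the set of variables of weight $\frac12$. As in the URC
encoding of~\cite{KS:bounds}, we give names to the binary clauses over
$U$. For literals $u,v\in\lits(U)$ on distinct variables, let
$d_{u,v}=d_{v,u}$ be a new variable. We also write $d_{u,u}$ for $u$ and
$d_{u,\neg u}$ for $\top$. The formula $\Bin(U)$ consists of the clauses
\[
\begin{array}{l@{\qquad}l}
\text{(B1)} & (\neg d_{u,v}\lor u\lor v),\quad u\to d_{u,v},\quad
              v\to d_{u,v},\\[1mm]
\text{(B2)} & d_{x,u}\land d_{\neg x,v}\to d_{u,v}.
\end{array}
\]
In (B1), $u$ and $v$ range over literals on distinct variables. In (B2),
$x$ ranges over $U$, and $u$ and $v$ range over $\lits(U\setminus\{x\})$.

\begin{lemma}\label{Lem:Bin}
The formula $\Bin(U)$ is PC. Its models are obtained by giving arbitrary
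values to the variables in $U$ and giving each $d_{u,v}$ the value of
$u\lor v$.
\end{lemma}

With these names, a q-Horn formula becomes a guarded formula with
$\psi=\Bin(U)$, and Theorem~\ref{Thm:Guarded} applies.

\begin{theorem}\label{Thm:QHorn}
A q-Horn formula with $n$ variables and length $m$ has a PC encoding with
$O(n^3)$ auxiliary variables and length $O(nm+n^4)$.
\end{theorem}

\subsection{Functions closed under intersection}

Identify a model with the set of variables that are true in it. The models
of a Horn formula are closed under intersection, but a function with this
closure property need not have a short Horn formula over its own
variables. For all such functions, the weakest of the four levels of
propagation strength can be raised to the strongest.

\begin{theorem}\label{Thm:Closed}
Let $f$ be a function of $n$ variables whose models are closed under
intersection, possibly after negating some variables. If $f$ has a
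consistency checker of length $s$, then it has a PC encoding of length
polynomial in $n+s$.
\end{theorem}

Thus the minimum lengths of consistency checkers, domain consistent
encodings, URC encodings, and PC encodings of such a function are
polynomially related. Bessiere et al.~\cite{BKNW} tied the first two of
these measures to monotone circuits. For monotone functions the connection
now covers all four.

\begin{corollary}\label{Cor:Monotone}
(i) A family of monotone functions has PC encodings of polynomial length
if and only if it has monotone circuits of polynomial size.
(ii) Every pseudo-Boolean inequality $\sum_i w_ix_i\le w$ with integer
coefficients written in binary has a PC encoding of polynomial length.
\end{corollary}

Part (ii) cannot be obtained by compiling into DNNF and
applying~\cite{KS:DNNF}, because some pseudo-Boolean inequalities require
DNNF circuits of size $2^{\Omega(\sqrt n)}$~\cite{deColnet}.

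\section{Conclusions}

We have shown that Horn and q-Horn formulas have propagation complete
encodings of polynomial length, and that the same holds for every function
that is closed under intersection and has a short consistency checker. For
Horn formulas of length $m$, the worst-case length lies between
$m^{2-\varepsilon}$ and $O(m^3)$. We do not know whether the cubic number
of transitivity clauses is needed.

We have not settled whether every URC formula has a polynomial PC
encoding. Naming all binary clauses does not work in general: any set of
positive clauses is PC, but deciding its satisfiability together with
negative binary clauses is NP-complete. By Theorem~\ref{Thm:Closed}, a
counterexample must be a function that is not closed under intersection in
any polarity.

\begin{thebibliography}{99}

\bibitem{delVal}
del Val, A.: Tractable databases: How to make propositional unit
resolution complete through compilation. In: Proc.\ KR 1994 (1994)
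551--561

\bibitem{BM}
Bordeaux, L., Marques-Silva, J.: Knowledge compilation with empowerment.
In: Proc.\ SOFSEM 2012. Volume 7147 of LNCS., Springer (2012) 612--624

\bibitem{BJMM}
Bordeaux, L., Janota, M., Marques-Silva, J., Marquis, P.: On
unit-refutation complete formulae with existentially quantified variables.
In: Proc.\ KR 2012 (2012)

\bibitem{GK}
Gwynne, M., Kullmann, O.: On SAT representations of XOR constraints.
arXiv:1309.3060 (2013)

\bibitem{AGMS}
Ab\'{\i}o, I., Gange, G., Mayer-Eichberger, V., Stuckey, P.J.: On CNF
encodings of decision diagrams. In: Proc.\ CPAIOR 2016, Springer (2016)
1--17

\bibitem{KS:bounds}
Ku\v{c}era, P., Savick\'y, P.: Bounds on the size of PC and URC formulas.
Journal of Artificial Intelligence Research \textbf{69} (2020) 1395--1420.
arXiv:2001.00819

\bibitem{KS:DNNF}
Ku\v{c}era, P., Savick\'y, P.: Propagation complete encodings of smooth
DNNF theories. arXiv:1909.06673 (2019)

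\bibitem{KS:BDMC}
Ku\v{c}era, P., Savick\'y, P.: Backdoor decomposable monotone circuits and
their propagation complete encodings. arXiv:1811.09435 (2018)

\bibitem{BCH}
Boros, E., Crama, Y., Hammer, P.L.: Polynomial-time inference of all valid
implications for Horn and related formulae. Annals of Mathematics and
Artificial Intelligence \textbf{1} (1990) 21--32

\bibitem{BKNW}
Bessiere, C., Katsirelos, G., Narodytska, N., Walsh, T.: Circuit
complexity and decompositions of global constraints. In: Proc.\ IJCAI 2009
(2009) 412--418. arXiv:0905.3757

\bibitem{LJN}
Laitinen, T., Junttila, T., Niemel\"a, I.: Classifying and propagating
parity constraints. In: Proc.\ CP 2012. Volume 7514 of LNCS., Springer
(2012) 357--372. Extended version: arXiv:1406.4698

\bibitem{BV}
Bryant, R.E., Velev, M.N.: Boolean satisfiability with transitivity
constraints. ACM Transactions on Computational Logic \textbf{3}(4) (2002)
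604--627

\bibitem{Razborov}
Razborov, A.A.: Lower bounds for the monotone complexity of some Boolean
functions. Soviet Mathematics Doklady \textbf{31} (1985) 354--357

\bibitem{AB}
Alon, N., Boppana, R.B.: The monotone circuit complexity of Boolean
functions. Combinatorica \textbf{7}(1) (1987) 1--22

\bibitem{BHS}
Boros, E., Hammer, P.L., Sun, X.: Recognition of q-Horn formulae in linear
time. Discrete Applied Mathematics \textbf{55}(1) (1994) 1--13

\bibitem{deColnet}
de Colnet, A.: A lower bound on DNNF encodings of pseudo-Boolean
constraints. In: Proc.\ SAT 2020, Springer (2020) 312--321

\bibitem{NM}
Nakayama, K., Maruoka, A.: Loop circuits and their relation to Razborov's
approximation model. Information and Computation \textbf{119}(2) (1995)
154--159

\bibitem{ER}
Erd\H{o}s, P., Rado, R.: Intersection theorems for systems of sets.
Journal of the London Mathematical Society \textbf{35} (1960) 85--90

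\bibitem{BBR}
Bailleux, O., Boufkhad, Y., Roussel, O.: New encodings of pseudo-Boolean
constraints into CNF. In: Proc.\ SAT 2009. Volume 5584 of LNCS., Springer
(2009) 181--194

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{Thm:Guarded}}

Throughout this subsection $\phi=\psi\land\rho$ is a guarded formula and
$\Phi=\phi\land\Imp(\phi)$.

\begin{lemma}\label{Lem:Sound}
The models of $\Phi$ are precisely the models of $\phi$, extended by
giving each $e_{a,h}$ the value of $\neg a\lor h$.
\end{lemma}
\begin{proof}
The clauses (I1) state that $e_{a,h}$ is equivalent to $\neg a\lor h$. It
remains to check that a model of $\phi$, extended in this way, satisfies
(I2)--(I4) for each $a\in A$. Note that it satisfies every rule in
$\Rules$.

If $a$ is true, then $\rel{a}{h}$ has the same value as $h$ for all
$h\in F\cup\{\bot\}$. So (I2) has the value of a rule in $\Rules$, (I3)
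has the value of $b\land(\neg b\lor h)\to h$, and the body of (I4) is
false.

If $a$ is false, then $\rel{a}{h}$ is true for all
$h\in\reach(a)\cup\{a,\bot\}$. This covers the heads of (I3) and (I4).
Consider (I2) for a rule $B\to h$ whose head is not in this set. Then no
element of $B$ is in $\reach(a)\cup\{a\}$, so (I2) is the rule $B\to h$
itself.
\qed
\end{proof}

Now fix an assignment $\tau$ that is closed for $\Phi$. Call a set
$T\subseteq F$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\tau\cap F\subseteq T$;
\item[(b)] for each rule $B\to h$ in $\Rules$ with $B\subseteq T$ we have
  $h\in T$, and in particular $h\ne\bot$;
\item[(c)] $T\cap\lits(X)$ contains no complementary pair, and no
  $b\in T\cap A$ has $\neg b\in\tau$; and
\item[(d)] if $b\in T\cap A$ and $e_{b,h}\in\tau$, then $h\in T$.
\end{enumerate}

\begin{lemma}\label{Lem:Admissible}
The set $T_0=\tau\cap F$ is admissible. For each $a\in A$ with
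$\neg a\notin\tau$, the set $T_a=\{h\in F\mid\rel{a}{h}\in\tau\}$ is
admissible and contains $a$.
\end{lemma}
\begin{proof}
For $T_0$, conditions (a) and (c) are immediate, (b) holds because $\tau$
is closed for $\phi$, and (d) follows from the first rule of (I1).

Consider $T_a$. It contains $a$ because $\rel{a}{a}=\top$.

(a) If $h\in\tau\cap F$, then $\rel{a}{h}$ is $\top$, $h$, or $e_{a,h}$.
In the last case it belongs to $\tau$ by the rule $h\to e_{a,h}$.

(b) If $B\subseteq T_a$, then $\rel{a}{h}\in\tau$ by (I2). As
$\neg a\notin\tau$, this means that $h\neq\bot$ and $h\in T_a$.

(c) A complementary pair in $T_a$ would give $\neg a\in\tau$ by (I4).
Suppose that $b\in T_a\cap A$ and $\neg b\in\tau$. Then $b\neq a$ and
$b\notin\tau$, so $b\in\reach(a)$ and $e_{a,b}\in\tau$. The clause
$\neg e_{a,b}\lor\neg a\lor b$ gives $\neg a\in\tau$, a contradiction.

(d) Let $b\in T_a\cap A$ and $e_{b,h}\in\tau$. If $b=a$, then $h\in T_a$
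by definition. If $b\in\reach(a)$, then $e_{a,b}\in\tau$, and (I3) gives
$h\in T_a$. Otherwise $b\in\tau$, so $h\in\tau$ by (I1), and $h\in T_a$ by
(a).
\qed
\end{proof}

\begin{lemma}\label{Lem:Model}
Let $T$ be admissible. Then $\Phi$ has a model that contains $\tau\cup T$
and makes every variable in $A\setminus T$ false. Moreover, for any
$h\in F\setminus T$, this model can be chosen so that $h$ is false.
\end{lemma}
\begin{proof}
By (b) and (c), $T\cap\lits(X)$ is an assignment that is closed for
$\psi$. Since $\psi$ is PC, it extends to a model $\xi$ of $\psi$. If
$h\in\lits(X)\setminus T$, we can choose $\xi$ to contain $\neg h$. Extend
$\xi$ by making the variables in $T\cap A$ true and the rest of $A$ false.
Now every fact in $T$ is true, and the given fact $h$ is false.

If the body of a rule in $\rho$ is true, then it is contained in $T$, so
its head is true by (b). We thus have a model of $\phi$. Extend it to a
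model $M$ of $\Phi$ by Lemma~\ref{Lem:Sound}.

It remains to show that $\tau\subseteq M$. The literals of $\tau$ on
$A\cup X$ are true by (a) and (c). Let $e_{b,g}\in\tau$. If $b$ is true in
$M$, then $b\in T$, so $g\in T$ by (d). Hence $\neg b\lor g$ is true, and
so is $e_{b,g}$. Finally, let $\neg e_{b,g}\in\tau$. The two binary clauses
of (I1) give $b\in\tau$ and $\neg g\in\tau$. These are literals on
$A\cup X$, so they are true in $M$, and $e_{b,g}$ is false.
\qed
\end{proof}

\begin{restated}{Theorem}{Thm:Guarded}
If $\phi$ is a guarded formula, then $\phi\land\Imp(\phi)$ is a PC
encoding of $\phi$. With $n=|A|$ and $r=\max_{a\in A}|\reach(a)|$, the
translation $\Imp(\phi)$ has at most $nr$ auxiliary variables and length
$O\bigl(n(\len{\Rules}+|X|+r\min(r,n))\bigr)$.
\end{restated}
\begin{proof}
By Lemma~\ref{Lem:Sound}, $\Phi$ is an encoding of $\phi$. Let $\tau$ be
closed for $\Phi$. It extends to a model by Lemmas~\ref{Lem:Admissible}
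and~\ref{Lem:Model}. Let $l$ be a literal with $\neg l\notin\tau$. We find
a model that contains $\tau\cup\{l\}$.
\begin{enumerate}
\item If $l=a\in A$, apply Lemma~\ref{Lem:Model} to $T_a$.
\item If $l$ is any other literal on $A\cup X$, then
  $\neg l\in F\setminus T_0$. Apply Lemma~\ref{Lem:Model} to $T_0$ and the
  fact $\neg l$.
\item If $l=\neg e_{a,h}$, then $e_{a,h}\notin\tau$, and the rule
  $\neg a\to e_{a,h}$ shows that $\neg a\notin\tau$. So $T_a$ is
  admissible, contains $a$, and does not contain $h$.
  Lemma~\ref{Lem:Model} gives a model containing $\tau$ in which $a$ is
  true and $h$ is false. In it $e_{a,h}$ is false.
\item If $l=e_{a,h}$, then $\neg e_{a,h}\notin\tau$. The clause
  $\neg e_{a,h}\lor\neg a\lor h$ shows that $a\notin\tau$ or
  $\neg h\notin\tau$. By the first two cases, some model containing $\tau$
  makes $\neg a$ or $h$ true. In it $e_{a,h}$ is true.
\end{enumerate}
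Hence $\Phi$ is PC. For each $a\in A$ there are at most $r$ new variables,
and the four groups of clauses have lengths $O(r)$, $O(\len{\Rules})$,
$O(r\min(r,n))$, and $O(|X|)$, respectively.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Lower}}

The argument follows the lower bound of Alon and Boppana~\cite{AB} for
cliques of fixed size. Unit propagation corresponds to circuits with
cycles, to which the approximation method is known to extend~\cite{NM}. We
give a direct proof for rules.

A \emph{sunflower} with \emph{kernel} $W$ is a family of distinct sets any
two of which intersect in exactly $W$. By the Erd\H{o}s--Rado
lemma~\cite{ER}, a family of more than $j!(q-1)^j$ sets of size $j$
contains a sunflower with $q$ members.

\begin{lemma}\label{Lem:Clique}
Fix $k\ge4$ and let $V$ have $N$ vertices. Consider a system of rules over
$O(N^k)$ atoms, each rule having at most two premises. Suppose the atoms
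include the edges $x_{uv}$ and an atom $g^*$ that is derivable from the
edges of a graph on $V$ if and only if the graph has a clique of size $k$.
Then $\Omega(N^k/\log^{2k}N)$ of the rules have two premises.
\end{lemma}
\begin{proof}
Let $p=(k-1)^{-(k-1)}$ and $q=\lceil(2k+1)p^{-1}\ln N\rceil$. Call a
subset of $V$ \emph{small} if it has at most $k-1$ elements. Define
``$W$ \emph{certifies} $g$'' to be the least relation between small sets
and atoms such that
\begin{enumerate}
\item[(C1)] $\{u,v\}$ certifies $x_{uv}$;
\item[(C2)] if $W$ certifies $g$, then so does every small superset of $W$;
\item[(C3)] if $W$ certifies all premises of a rule, then it certifies the
  head; and
\item[(C4)] if all members of a sunflower with $q$ members certify $g$,
  then so does its kernel.
\end{enumerate}
There are $O(N^{2k})$ pairs $(W,g)$ in the relation. List them so that
each follows from earlier ones by one of (C1)--(C4), and fix such a step
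for each.

We first show that no set certifies $g^*$ when $N$ is large. Color the
vertices independently and uniformly with $k-1$ colors, and let $G$ be the
graph that joins all vertices of different colors. Call a set
\emph{rainbow} if its vertices have distinct colors. A step of type (C4)
\emph{fails} if its kernel is rainbow but none of its $q$ members is.
Given any rainbow coloring of the kernel, the members are rainbow
independently, each with probability at least $p$. So the step fails with
probability at most $(1-p)^q\le N^{-(2k+1)}$, and with probability
$1-o(1)$ none of the fixed steps fails. In that event, induction along the
list shows that every atom certified by a rainbow set is derivable from
$G$. Indeed, a rainbow pair is an edge of $G$, a subset of a rainbow set
is rainbow, (C3) follows a rule, and in (C4) some member is rainbow. If a
set $W$ certified $g^*$, then with probability at least $p-o(1)>0$ it
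would be rainbow and no step would fail. Then $g^*$ would be derivable
from a graph $G$ without a clique of size $k$, a contradiction.

By (C4), the inclusion-minimal sets certifying a given atom contain no
sunflower with $q$ members. Their number is therefore at most
$\sum_{j<k}j!(q-1)^j\le k!\,q^k$.

Now let $Z\subseteq V$ have $k$ elements, and say that an atom is
\emph{$Z$-certified} if a subset of $Z$ certifies it. The edges inside $Z$
are $Z$-certified and they derive $g^*$, which is not. So some rule has
$Z$-certified premises and a head that is not $Z$-certified. For each of
its premises, take a minimal certifying set contained in $Z$. If the union
of these sets were small, it would certify the head by (C2) and (C3).
Hence the rule has two premises, and $Z$ is the union of a minimal
certifying set of the first and one of the second. One rule can play this
role for at most $(k!\,q^k)^2$ sets $Z$. Thus at least
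$\binom{N}{k}/(k!\,q^k)^2$ rules have two premises.
\qed
\end{proof}

\begin{restated}{Theorem}{Thm:Lower}
For fixed $t\ge2$, every domain consistent encoding of $\phi_{t,N}$ has
length $\Omega(N^{2t}/\log^{4t}N)$. Hence, for every $\varepsilon>0$ there
are Horn formulas of arbitrarily large length $m$ whose PC encodings all
have length at least $m^{2-\varepsilon}$, while the encoding of
Corollary~\ref{Cor:Horn} has length $O(m^2)$.
\end{restated}
\begin{proof}
Let $k=2t$ and identify a graph $G$ on $V$ with the assignment
$\{x_{uv}\mid uv\in E(G)\}$. The formula $\phi_{t,N}\land G$ is satisfied
by making all other variables false. From $G\cup\{z_S\}$ the rules derive
$y_v$ exactly for those $v\notin S$ for which $S\cup\{v\}$ is a clique.
They derive $\bot$ exactly if $t$ of these vertices form a clique. So
$\phi_{t,N}\land G$ implies $\neg z_S$ if and only if $S$ is contained in
a clique of size $k$.

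Let $\chi$ be a domain consistent encoding. We may assume that
$\len{\chi}\le N^k$ and that each auxiliary variable occurs in a clause.
Unit propagation from $G$ finds no conflict. It derives some literal
$\neg z_S$ if and only if $G$ has a clique of size $k$.

We express this by rules with at most two premises. The atoms are the
literals of $\chi$, an atom $g^*$, and, separately for each clause
$l_1\lor\dots\lor l_c$ of $\chi$, atoms $P_0,\dots,P_c$ and
$Q_1,\dots,Q_{c+1}$. For each clause we take $P_0$ and $Q_{c+1}$ as rules
without premises and add, for $1\le i\le c$,
\[
P_{i-1}\land\neg l_i\to P_i,\qquad
\neg l_i\land Q_{i+1}\to Q_i,\qquad
P_{i-1}\land Q_{i+1}\to l_i .
\]
These derive the same literals as unit propagation. Finally we add
$\neg z_S\to g^*$ for every $S$. There are $O(N^k)$ atoms and at most
$3\len{\chi}$ rules with two premises, so Lemma~\ref{Lem:Clique} gives the
first claim.

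The length of $\phi_{t,N}$ is $m=\Theta(N^{t+1})$. Choosing $t$ with
$2t/(t+1)>2-\varepsilon$ gives the bound $m^{2-\varepsilon}$ for large
$N$. Only the variables $y_v$ occur as heads, so $r^2\le N^2=O(m)$. As
$n\le m$, Corollary~\ref{Cor:Horn} gives length $O(m^2)$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{Lem:Bin}}

\begin{restated}{Lemma}{Lem:Bin}
The formula $\Bin(U)$ is PC. Its models are obtained by giving arbitrary
values to the variables in $U$ and giving each $d_{u,v}$ the value of
$u\lor v$.
\end{restated}
\begin{proof}
The clauses (B1) define $d_{u,v}$ as $u\lor v$, and (B2) then holds by
soundness of resolution. This proves the second claim.

Let $\tau$ be closed. Let $\Gamma$ consist of the literals of $\tau$ on
$U$, as unit clauses, and the binary clauses $u\lor v$ whose variable
$d_{u,v}$ is in $\tau$. Call an assignment $\sigma\subseteq\lits(U)$
\emph{safe} if it falsifies no clause of $\Gamma$.

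We use the usual extension argument for 2-CNF formulas closed under
resolution. Let $\sigma$ be safe and let $x\in U$ be unassigned in it.
Suppose that neither $\sigma\cup\{x\}$ nor $\sigma\cup\{\neg x\}$ is safe.
Then $\Gamma$ contains clauses $x\lor D$ and $\neg x\lor D'$, where each
of $D$ and $D'$ is empty or a literal false in $\sigma$. They are not both
empty, as $\tau$ is an assignment. If exactly one is empty, then the other
is in $\tau$ by the ternary clause of (B1). If $D=u$ and $D'=v$, then
$u\neq\neg v$, and $d_{u,v}\in\tau$ by (B2). In both cases $\sigma$
falsifies a clause of $\Gamma$, a contradiction. Hence every safe
assignment extends to a model of $\Gamma$ over $U$.

The corresponding model of $\Bin(U)$ contains $\tau$. This is clear for
the literals on $U$ and the positive literals $d_{u,v}$. If
$\neg d_{u,v}\in\tau$, then $\neg u,\neg v\in\tau$ by (B1), so $d_{u,v}$
is false.

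The empty assignment is safe, so $\tau$ extends to a model. Let
$\neg l\notin\tau$. If $l\in\lits(U)$, then $\{l\}$ is safe. If
$l=\neg d_{u,v}$, then $u,v\notin\tau$ by (B1), so $\{\neg u,\neg v\}$ is
safe. If $l=d_{u,v}$, then $\neg u$ and $\neg v$ are not both in $\tau$ by
(B1), so $\{u\}$ or $\{v\}$ is safe. In each case we obtain a model
containing $\tau\cup\{l\}$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:QHorn}}

\begin{restated}{Theorem}{Thm:QHorn}
A q-Horn formula with $n$ variables and length $m$ has a PC encoding with
$O(n^3)$ auxiliary variables and length $O(nm+n^4)$.
\end{restated}
\begin{proof}
Negating a variable throughout a formula preserves the PC property. We may
thus assume that the positive literal of each variable outside $U$ has
weight $1$. Let $A$ be the set of these variables. The literals of weight
$0$ are the negative literals on $A$. Besides such literals, a clause
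contains either at most one positive literal on $A$, or one or two
literals on $U$. So each clause can be written as
\[
B\to\bot,\qquad B\to a,\qquad B\to u,\qquad\text{or}\qquad B\to u\lor v
\]
with $B\subseteq A$, $a\in A$, and $u,v\in\lits(U)$. Replace each clause
of the last kind by $B\to d_{u,v}$, and call the resulting set of rules
$\rho$. By Lemma~\ref{Lem:Bin}, $\Bin(U)\land\rho$ is a guarded formula
and an encoding of the given formula.

We have $|A|\le n$ and $|X|=O(n^2)$, and so $r=O(n^2)$. The formula
$\Bin(U)$ has $O(n^3)$ clauses of at most three literals each, so
$\len{\Rules}=O(m+n^3)$. Theorem~\ref{Thm:Guarded} now gives the claim.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Closed}}

\begin{restated}{Theorem}{Thm:Closed}
Let $f$ be a function of $n$ variables whose models are closed under
intersection, possibly after negating some variables. If $f$ has a
consistency checker of length $s$, then it has a PC encoding of length
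polynomial in $n+s$.
\end{restated}
\begin{proof}
We may assume that no variables need to be negated. Let $x_1,\dots,x_n$ be
the input variables and $\chi$ the consistency checker. We construct a
Horn encoding $\theta$ of $f$ from $n+1$ copies of the dual-rail
simulation of unit propagation~\cite{BKNW}.

For each $0\le i\le n$, take a new variable $c_i$ and a new variable
$l^{(i)}$ for each literal $l$ of $\chi$. The first part of $\theta$
consists of the rules
\begin{itemize}
\item $\bigwedge_{b\in B}b^{(i)}\to l^{(i)}$ for each propagation rule
  $B\to l$ of $\chi$,
\item $v^{(i)}\land(\neg v)^{(i)}\to c_i$ for each variable $v$ of $\chi$,
\item $x_j\to x_j^{(i)}$ for $1\le j\le n$, and
\item the unit clause $(\neg x_i)^{(i)}$ if $i\ge1$.
\end{itemize}
The second part consists of $c_0\to\bot$ and $c_i\to x_i$ for
$1\le i\le n$.

Fix values for the input variables, and let $W$ be the set of true ones.
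The first part has a least solution in the new variables. In the second
part the new variables occur only in bodies. So these input values extend
to a model of $\theta$ if and only if the least solution satisfies the
second part.

In the least solution, $c_0$ is true if and only if
$\chi\land W\UPDeriv\bot$, that is, if and only if no model of $f$
contains $W$. For $x_i\notin W$, the variable $c_i$ is true if and only if
$\chi\land W\land\neg x_i\UPDeriv\bot$, that is, if and only if no model
of $f$ contains $W$ and omits $x_i$. The second part therefore holds
exactly when $W$ is the intersection of a non-empty family of models of
$f$. By assumption, this is the case exactly when $W$ is a model of $f$.

Thus $\theta$ is a Horn encoding of $f$, of length $O(n(n+s^2))$. The PC
encoding of $\theta$ from Corollary~\ref{Cor:Horn} is a PC encoding of
$f$.
\qed
\end{proof}

\subsection{Proof of Corollary~\ref{Cor:Monotone}}

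\begin{restated}{Corollary}{Cor:Monotone}
(i) A family of monotone functions has PC encodings of polynomial length
if and only if it has monotone circuits of polynomial size.
(ii) Every pseudo-Boolean inequality $\sum_i w_ix_i\le w$ with integer
coefficients written in binary has a PC encoding of polynomial length.
\end{restated}
\begin{proof}
(i) Let $g$ be monotone and non-constant, and let $f$ be obtained from $g$
by negating all inputs. Then $f$ and $g$ have PC encodings of the same
length. The function $\neg f$ is the dual of $g$, so it has monotone
circuits of the same size as $g$.

Given a monotone circuit for $\neg f$, take a variable for each gate. Add
the rule $a\land b\to c$ for each gate $c=a\land b$, the rules $a\to c$
and $b\to c$ for each gate $c=a\lor b$, and the rule $o\to\bot$ for the
output $o$. This is a Horn encoding of $f$, and Corollary~\ref{Cor:Horn}
applies.

The converse is the argument of~\cite{BKNW}. Let $\chi$ be a PC encoding
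of $f$. The models of $f$ are closed under taking subsets, so a set $W$ of
true variables satisfies $\neg f$ if and only if
$\chi\land W\UPDeriv\bot$. Unit propagation stabilizes after at most as
many parallel rounds as there are literals. Each round, and the final test
for a complementary pair, is computed by a monotone circuit of polynomial
size.

(ii) After negating the variables with negative coefficients, the models
of the inequality are closed under taking subsets, and hence under
intersection. Bailleux, Boufkhad, and Roussel~\cite{BBR} give, for every
pseudo-Boolean inequality, a domain consistent encoding whose length is
polynomial in the number of variables and the bit length of the
coefficients. Apply Theorem~\ref{Thm:Closed} to it.
\qed
\end{proof}

\end{document}
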